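\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {-3.25ex\@plus -1ex \@minus -.2ex}{-0.01 mm}{\normalfont\large\bfseries}}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\Box$\par\medskip}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Bs{{\bf B}^*}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\mm{{\mathfrak m}}
\def\m{{\bf m}}
\def\CC{{\cal C}}
\def\Gr{{\rm Gr}}
\def\Ext{{\rm Ext}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{\bf Powers of imaginary vectors\\ and the rationality of cluster series}
\author{Claude}
\date{Autonomous unpublished manuscript}

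\begin{document}
\maketitle

\begin{abstract}\noindent
Arkani-Hamed, Lam and Spradlin conjectured that the generating series of the
dual canonical basis of a Grassmannian along any ray is a rational function.
We show that this is true for $\Gr(p,n)$ if and only if $(p-2)(n-p-2)\le 4$.
In particular the conjecture fails for $\Gr(4,9)$ and $\Gr(3,10)$, while their
predicted quadratic formula for $\Gr(4,8)$ is correct. For a maximal unipotent
subgroup of a simply-laced group, all the series are rational exactly in types
$A_n\ (n\le 5)$ and $D_4$. The counterexamples are imaginary vectors in the
sense of Leclerc.
\end{abstract}

\section{Introduction}\label{S1}

Let $\g$ be a complex Lie algebra of type $A$, $D$ or $E$, let $w$ be an
element of its Weyl group, and let $\Bs$ be the dual canonical basis of the
quantum unipotent subalgebra $U_q(\n(w))$. A reduced word for $w$ labels the
vectors ${\bf b}(\m)$ of $\Bs$ by the tuples $\m\in\N^{\ell(w)}$. As in
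\cite{Le}, if $b={\bf b}(\m)$ we write $b^{[k]}={\bf b}(k\m)$. At $q=1$ we get
a basis of the coordinate ring of a unipotent group $N(w)$, for which we keep
the same notation.

Two cases are of special interest. If $w=w_0$, then $N(w)$ is a maximal
unipotent subgroup. If $w$ is the longest $p$-Grassmannian permutation of $n$
letters $(2\le p\le n-2)$, then $N(w)$ is the big cell of $\Gr(p,n)$, and $\Bs$
is the dehomogenized dual canonical basis of the Grassmannian.

\begin{definition}{\rm
The {\em cluster series} of $b\in\Bs$ is
\[
f_b(t)=\sum_{k\ge 0}b^{[k]}\,t^k\ \in\ \C[N(w)][[t]].
\]
It is {\em rational} if it belongs to $\C(N(w))(t)$.
}\end{definition}

For a cluster monomial we have $b^{[k]}=b^k$ and $f_b=1/(1-bt)$. Leclerc
\cite{Le} discovered that there are also {\em imaginary} vectors, for which
$b^2\ne b^{[2]}$. In his examples $b^2=b^{[2]}+z$ with $z\in\Bs$.

The series $f_b$ were introduced for Grassmannians by Arkani-Hamed, Lam and
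Spradlin \cite{ALS} (the name is taken from \cite{RSV}). They conjectured that
$f_b$ is always rational, and proposed its poles as a source of the algebraic
singularities of scattering amplitudes. For two imaginary vectors of
$\Gr(4,8)$ satisfying $b^2=b^{[2]}+z$, they predicted
\begin{equation}\label{quad}
f_b(t)=\frac{1}{1-bt+zt^2}
\end{equation}
from the first few terms, which can be computed by the character formula of
\cite{CDFL}. The same square roots were obtained in \cite{DFGK} from infinite
sequences of mutations at a double arrow.

The algebra $U_q(\n(w))$ is a quantum cluster algebra \cite{GLS2}. Let $Q_w$ be
the mutable part of its initial quiver. In Section~\ref{S2} we prove:

\begin{theorem}\label{T1}
If the mutation class of $Q_w$ is infinite, there is an imaginary vector
$b\in\Bs$ whose cluster series is not rational.
\end{theorem}

In Section~\ref{S3} we treat the remaining Grassmannians and maximal unipotent
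subgroups, which gives a complete answer in these two families.

\begin{theorem}\label{T2}
For $\Gr(p,n)$, all cluster series are rational if and only if
$(p-2)(n-p-2)\le 4$. For $w=w_0$, they are all rational if and only if $\g$
has type $A_n\ (n\le 5)$ or $D_4$. In these cases $f_b$ has a denominator of
degree at most $2$, and {\rm (\ref{quad})} holds whenever $b^2=b^{[2]}+z$ with
$z\in\Bs$.
\end{theorem}

Section~\ref{S4} translates this into statements on representations of affine
Hecke algebras and quantum affine algebras.

The method extends the test used in \cite{Le}, which is to locate $b^{[2]}$
inside an explicit product and compare it with $b^2$. We locate every
$b^{[k]}$ inside an explicit product, and find that $b^{[k]}$ behaves like the
$k$th power of an algebraic function. A linear recurrence would make this
function integral over a polynomial ring, but it has a pole. The positive part
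of Theorem~\ref{T2} uses Conjecture~1 of \cite{Le}, now a theorem of Kang,
Kashiwara, Kim and Oh \cite{KKKO}. It builds on the appearance of Chebyshev
polynomials of the second kind in Kronecker type, established by Lampe
\cite{La} and by Berenstein and Zelevinsky \cite{BZ2}.

\section{Examples of non-rational series}\label{S2}

\subsection{}\label{facts}
We follow \cite{BZ1} for quantum seeds. A seed has a set $I$ of vertices and a
quantum torus with basis $X^g\ (g\in\Z^I)$, where
\[
X^gX^h=q^{\Lambda(g,h)/2}X^{g+h}.
\]
The bar involution is the anti-automorphism which fixes every $X^g$ and
inverts $q^{1/2}$. For a mutable vertex $j$, let $\beta_j\in\Z^I$ be the $j$th
column of the extended exchange matrix. There is a fixed sign $\varepsilon$
such that
\begin{equation}\label{compat}
\Lambda(\beta_j,h)=2\varepsilon h_j\qquad (h\in\Z^I).
\end{equation}
In particular the $\beta_j$ are linearly independent. We rescale the vectors
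of $\Bs$ by powers of $q^{1/2}$ to make them bar-invariant. The following
facts are known.

\begin{itemize}
\item[(P1)] In every seed, the cluster monomials $X^g\ (g\in\N^I)$ belong to
$\Bs$ \cite{KKKO}.
\item[(P2)] The structure constants of $\Bs$ lie in $\N[q^{\pm1/2}]$
\cite{Lu}.
\item[(P3)] For a suitable overall sign of the exchange matrices, each
$b\in\Bs$ is in every seed a finite sum
\[
b=X^g+\sum_{e\ne0}c_e\,X^{g+\sum_je_j\beta_j}\qquad(e_j\in\N).
\]
The {\em degree} $g=\deg b$ determines $b$. In the initial seed it is a linear
function of $\m$. Under mutation it changes by the tropical mutation rule,
which is piecewise linear and positively homogeneous \cite{KK,Q1}. Hence
$\deg b^{[k]}=k\deg b$ in every seed.
\end{itemize}

Multiplying $b$ by a large cluster monomial and applying (P1) and (P2), we see
that $c_e\in\N[q^{\pm1/2}]$. Each $c_e$ is bar-invariant.

\begin{lemma}\label{dom}
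Let $E$ be a product of vectors of $\Bs$ whose degrees add up to $g$, rescaled
so that $X^g$ has coefficient $1$. Then there is $b\in\Bs$ of degree $g$, and
the Laurent coefficients of $E-b$ lie in $\N[q^{\pm1/2}]$.
\end{lemma}
\begin{proof}
Expand $E$ on $\Bs$. There is no cancellation of Laurent monomials, so $X^g$
comes from a single vector $b$. The coefficient of $b$ in $E$ and the
coefficient of $X^g$ in $b$ have product $1$. The second is bar-invariant, so
both are $1$. Finally, $g-\deg b$ and $\deg b-g$ both lie in
$\sum_j\N\beta_j$, so $\deg b=g$.
\end{proof}

\subsection{}\label{two}
Fix a seed with two mutable vertices $1,2$ joined by $r\ge2$ arrows, numbered
so that $(\beta_1)_2=r=-(\beta_2)_1$. We allow exponents in $\Q^I$ and
fractional powers of $q$, and put
\[
v=q^{-\varepsilon},\qquad \xi^{(i,j)}=X^{(j\beta_1-i\beta_2)/r},\qquad
\xi_1=\xi^{(1,0)},\qquad \xi_2=\xi^{(0,1)}.
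\]
The exponent of $\xi^{(i,j)}$ has coordinates $i$ and $j$ at the vertices $1$
and $2$. By (\ref{compat}),
\begin{equation}\label{mult}
\xi^{(i,j)}\xi^{(i',j')}=v^{(ij'-ji')/r}\,\xi^{(i+i',j+j')}.
\end{equation}
A {\em coefficient monomial} is a monomial $X^h$ with $h\in\Q^I$ and
$h_1=h_2=0$. By (\ref{compat}) it commutes with $\xi_1$ and $\xi_2$. The
cluster variables obtained by mutating at $1$ and at $2$ are $X_1'=M_3\xi_3$
and $X_2'=M_0\xi_0$, where $M_3,M_0$ are coefficient monomials and
\[
\xi_3=\xi^{(-1,0)}+\xi^{(-1,r)},\qquad \xi_0=\xi^{(0,-1)}+\xi^{(r,-1)}.
\]
Let $M$ be the coefficient monomial proportional to $M_3M_0$. By (\ref{mult}),
the product $(X_1')^k(X_2')^k$ equals, up to a power of $q^{1/2}$,
\begin{equation}\label{Ek}
E_k=M^k\sum_{i,j=0}^k v^{-rij}
\genfrac{[}{]}{0pt}{}{k}{i}\genfrac{[}{]}{0pt}{}{k}{j}\,\xi^{(ri-k,\,rj-k)},
\end{equation}
where the brackets are the bar-invariant Gaussian binomials in $v$.

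Adding $\beta_1$ to an exponent raises $j$ by one, and adding $\beta_2$ lowers
$i$ by one. So the leading monomial of $E_k$ is the one with $(i,j)=(k,0)$. It
has coefficient $1$, and its exponent is $k$ times the leading exponent of
$E_1$. Let $b$ be the vector which Lemma~\ref{dom} attaches to $E_1$. By (P3),
the vector attached to $E_k$ is $b^{[k]}$. At $q=1$ we may therefore write
\begin{equation}\label{Pk}
b^{[k]}=\Big(\frac{M}{\xi_1\xi_2}\Big)^kP_k(s_1,s_2),\qquad
P_k=\sum_{i,j=0}^kc_k(i,j)\,s_1^is_2^j,
\end{equation}
where $s_1=\xi_1^r=X^{-\beta_2}$ and $s_2=\xi_2^r=X^{\beta_1}$. Put
\[
D_k(i,j)=i(k-i)+j(k-j)-rij .
\]

\begin{lemma}\label{coef}
{\rm (a)} There is a function $\varphi:\Z\to\N$, vanishing on negative
integers, such that $0\le c_k(i,j)\le\varphi(D_k(i,j))$ for all
$0\le i,j\le k$.

\noindent{\rm (b)} If $ri\le k$, then $\sum_jc_k(i,j)s_2^j$ is divisible by
$(1+s_2)^{k-ri}$. If $rj\le k$, then $\sum_ic_k(i,j)s_1^i$ is divisible by
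$(1+s_1)^{k-rj}$.

\noindent{\rm (c)} $c_k(0,0)=c_k(k,0)=c_k(0,k)=1$.
\end{lemma}
\begin{proof}
(a) Write $D=D_k(i,j)$. By Lemma~\ref{dom}, the quantum coefficient which
specializes to $c_k(i,j)$ is bounded term by term by the corresponding
coefficient of (\ref{Ek}). A Gaussian binomial counts partitions in a
rectangle, so the latter is bounded term by term by
\[
v^D\prod_{m\ge1}(1-v^{-2m})^{-2}.
\]
Since the quantum coefficient is bar-invariant, we can take for $\varphi(D)$
twice the sum of the coefficients of the nonnegative powers of $v$ in this
series.

(b) At $q=1$, $X_1X_1'$ is $1+s_2$ times a monomial not involving $X_1$. The
part of $b^{[k]}$ of degree $ri-k$ in $X_1$ is a monomial times
$\sum_jc_k(i,j)s_2^j$. The first assertion thus expresses that $b^{[k]}$ is a
Laurent polynomial in the seed mutated at $1$. The second follows in the same
way from the seed mutated at $2$.

(c) We know that $c_k(k,0)=1$. Apply (b) with $j=0$, and then with $i=0$.
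\end{proof}

For example $P_1=1+s_1+s_2$, so that $b$ is $X_1'X_2'$ with one of its four
monomials removed. The region $D_k\ge0$ is the one predicted in \cite{LLRZ},
and established by Li \cite{Li}, for the support of the triangular basis in
rank $2$.

\subsection{}
Introduce new variables $x,y$, write $u=xy$, and set
\begin{equation}\label{param}
s_1=\frac{x(1+y)^r}{(1-u)^r},\qquad s_2=\frac{y(1+x)^r}{(1-u)^r},\qquad
\lambda=\frac{(1+x)(1+y)}{(1-u)^r}.
\end{equation}
This identifies $\C[[s_1,s_2]]$ with $\C[[x,y]]$. Let $\mm$ be the maximal
ideal.

\begin{proposition}\label{bounded}
The power series $G_k=P_k/\lambda^k\in\C[[x,y]]$ has constant term $1$, and
each of its coefficients remains bounded as $k\to\infty$.
\end{proposition}
\begin{proof}
The constant term is given by Lemma~\ref{coef}(c). Fix $\nu\ge1$ and let
$k>r^2\nu^2$. We have
\[
D_k(i,k-m)=k\big(m-(r-1)i\big)+rim-i^2-m^2 .
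\]
Let $i<\nu$. This number is negative for $0\le m<(r-1)i$, and equals
$(r-2)i^2$ for $m=(r-1)i$. By Lemma~\ref{coef}(a),(b),
\[
\sum_jc_k(i,j)s_2^j=(1+s_2)^{k-ri}\,h_{k,i}(s_2),\qquad \deg h_{k,i}\le i,
\]
and the coefficient $\gamma_{k,i}$ of $s_2^i$ in $h_{k,i}$ satisfies
\[
0\le\gamma_{k,i}=c_k(i,k-(r-1)i)\le\varphi((r-2)i^2).
\]
Put $\sigma=s_1(1+s_2)^{-r}$ and $\tau=\sigma s_2$. Since $\deg h_{k,i}\le i$,
the sum $\sum_{i<\nu}\sigma^ih_{k,i}(s_2)$ is a polynomial $H_k(\sigma,\tau)$,
and
\begin{equation}\label{H}
P_k\equiv(1+s_2)^kH_k(\sigma,\tau)\pmod{\mm^\nu},\qquad
H_k(0,\tau)=\sum_{i<\nu}\gamma_{k,i}\tau^i .
\end{equation}

Now $1+s_2=(1+y)R/(1-u)^r$, where
\[
R=\frac{(1-xy)^r+y(1+x)^r}{1+y}
 =1+\sum_{m=2}^r\binom{r}{m}x^m\,\frac{y+(-y)^m}{1+y}.
\]
The last fraction is a polynomial of degree $m-1$ in $y$, so
$R\in1+x\,\Z[x,u]$. Substituting, we find
\[
\sigma=\frac{x(1-u)^{r^2-r}}{R^r},\qquad
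\tau=\frac{u(1+x)^r(1-u)^{r^2-2r}}{R^r},\qquad
\frac{1+s_2}{\lambda}=\frac{R}{1+x}.
\]
All three lie in the subring $\C[[x,u]]$ of $\C[[x,y]]$. By (\ref{H}), every
monomial $x^iy^j$ of degree less than $\nu$ in $G_k$ therefore has $i\ge j$.
Lemma~\ref{coef} and (\ref{param}) are symmetric in the two variables, so also
$i\le j$.

Thus, modulo $\mm^\nu$, the series $G_k$ involves only powers of $u$. We obtain
these terms by setting $x=0$ in $\C[[x,u]]$, which gives
\[
G_k\equiv\sum_{i<\nu}\gamma_{k,i}\big(u(1-u)^{r^2-2r}\big)^i\pmod{\mm^\nu}.
\]
The right-hand side is bounded independently of $k$.
\end{proof}

\subsection{}
We can now draw the conclusion.

\begin{proposition}\label{nonrat}
If $r\ge3$, the vector $b$ of \ref{two} is imaginary and $f_b$ is not
rational.
\end{proposition}
\begin{proof}
Since $D_2(1,1)=2-r<0$, the monomial $s_1s_2$ occurs in $P_1^2$ but not in
$P_2$. So $b$ is imaginary.

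Suppose that $f_b$ is rational. By (\ref{Pk}), the shifts of the sequence
$(P_k)$ span a finite-dimensional space over $\C(N(w))$. Linear dependence is
unaffected by field extension, so the same holds over $\C(s_1,s_2)$. Hence,
for some $m$, taking the first $m$ terms embeds the $\C[s_1,s_2]$-module
generated by these shifts in $\C[s_1,s_2]^m$. This module is then finitely
generated, and we get a monic recurrence
\[
\sum_{j=0}^{\ell}p_jP_{k+j}=0\qquad
(k\ge0,\quad p_j\in\C[s_1,s_2],\quad p_\ell=1).
\]
Equivalently, $\sum_jp_j\lambda^jG_{k+j}=0$.

Let us work in the finite-dimensional algebra $\C[[x,y]]/\mm^\nu$. By
Proposition~\ref{bounded}, a subsequence of the averages
$\frac1m\sum_{k<m}G_k$ converges to an element $G$ with constant term $1$. The
shifted averages $\frac1m\sum_{k<m}G_{k+j}$ have the same limit along this
subsequence. Therefore $(\sum_jp_j\lambda^j)\,G=0$. As $G$ is invertible and
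$\nu$ is arbitrary,
\begin{equation}\label{integral}
\lambda^\ell+p_{\ell-1}\lambda^{\ell-1}+\cdots+p_0=0 .
\end{equation}
This is an identity of rational functions of $x,y$. On the line $y=x$,
\[
s_1=s_2=\frac{x}{(1-x)^r},\qquad \lambda=\frac{1}{(1+x)^{r-2}(1-x)^r}.
\]
At $x=-1$ all the $p_j$ are regular, while $\lambda$ has a pole because
$r\ge3$. This contradicts (\ref{integral}).
\end{proof}

There are only finitely many quivers on a given set of vertices with at most
two arrows between any two of them. An infinite mutation class thus contains a
quiver with $r\ge3$, and Theorem~\ref{T1} is proved.

\subsection{}
{\it The case of $\Gr(4,9)$:}
For $\Gr(p,n)$, the quiver $Q_w$ has vertices $(i,j)$ with $1\le i<p$ and
$1\le j<n-p$. Up to a global reversal, its arrows are
\[
(i,j)\to(i,j+1),\qquad (i,j)\to(i+1,j),\qquad (i+1,j+1)\to(i,j).
\]
For $\Gr(4,9)$ it contains the full subquiver
\[
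11\to12\leftarrow23\to33\leftarrow32\to21\leftarrow11,\qquad 23\to24 .
\]
After successive mutations at $12,\,11,\,32,\,21,\,33,\,23,\,24$, the full
subquiver on $24,12,32$ is $24\to12\rightrightarrows32$. Two more mutations, at
$12$ and then at $32$, produce three arrows from $24$ to $12$.
Proposition~\ref{nonrat} applies to these two vertices.

\subsection{}\label{types}
{\it The general case:}
The cluster type is finite for $A_n\ (n\le4)$ and for $(p-2)(n-p-2)<4$. Up to
$p\leftrightarrow n-p$, there are four other cases on the lists of
Theorem~\ref{T2}, namely $D_4$, $\Gr(4,8)$, $A_5$ and $\Gr(3,9)$. Their
mutation types are respectively $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$
and $E_8^{(1,1)}$ \cite{GLS1,BG}. We call these the {\em tubular} cases.

For any other Grassmannian or maximal unipotent subgroup, $Q_w$ is connected
and has at least $12$ vertices. It also contains the quiver of a tubular case
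as a full subquiver. (For $w_0$, choose a reduced word which begins with a
longest word of type $A_5$ or $D_4$.)

By \cite{FST}, a connected quiver of finite mutation type with more than $10$
vertices is block-decomposable. This property passes to full subquivers, and
it fails for $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$. So the mutation
class of $Q_w$ is infinite, and the ``only if'' parts of Theorem~\ref{T2}
follow from Theorem~\ref{T1}.

\begin{remark}{\rm
The substitution (\ref{param}) was suggested by the scattering diagram of the
$r$-Kronecker quiver. The expression $u(1-u)^{r^2-2r}$ is the one which governs
its central wall in the work of Gross and Pandharipande \cite{GP} and Reineke
\cite{Re}.
}\end{remark}

\begin{remark}{\rm
Only bar-invariance, (P1), (P2) and the labelling of the basis by degrees were
used. The quantum theta basis has these properties too \cite{DM}, so it also
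has non-rational series. We do not decide whether the series of
Proposition~\ref{nonrat} is algebraic, nor whether its ray is normal to a facet
of one of the polytopes of \cite{ALS}.
}\end{remark}

\section{Rational series and Chebyshev polynomials}\label{S3}

\subsection{}
We shall use one more property of $\Bs$, conjectured in \cite{Le} and proved
in \cite{KKKO}.
\begin{itemize}
\item[(P4)] Let $b_1$ be a cluster monomial and $b_2\in\Bs$. The lowest power
of $q^{1/2}$ in the $\Bs$-expansion of $b_1b_2$ occurs in exactly one
coefficient, and that coefficient is equal to this power. The same holds for
the highest power.
\end{itemize}

\begin{lemma}\label{crit}
Let $E$ be such a product $b_1b_2$, multiplied by a power of $q^{1/2}$. Let
$a\ne0$ be bar-invariant, and suppose that $E-a$ is a combination of vectors of
$\Bs$ with coefficients in $v\N[v]$. Then $a\in\Bs$.
\end{lemma}
\begin{proof}
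Write $a=\sum_ca_c\,c$ and $E-a=\sum_cp_c\,c$. The $a_c$ are bar-invariant and
not all zero, so the lowest power $v^m$ in $E$ has $m\le0$. By (P4),
$a_c+p_c=v^m$ for one vector $c$. If $m<0$, then $v^{-m}$ has coefficient $1$
in $a_c$, and $p_c$ cannot cancel it. So $m=0$ and $a_c=1$. For $c'\ne c$, only
positive powers of $v$ occur in $a_{c'}$, whence $a_{c'}=0$.
\end{proof}

\subsection{}
We return to the notation of \ref{two}, now with $r=2$. Extend
$\xi_0,\ldots,\xi_3$ to a sequence $(\xi_m)_{m\in\Z}$ by
\[
\xi_{m-1}\xi_{m+1}=v\xi_m^2+1 .
\]
These are the quantum cluster variables of the Kronecker quiver without
coefficients. They satisfy $\xi_m\xi_{m+1}=v\xi_{m+1}\xi_m$, and the shift
$\xi_m\mapsto\xi_{m+1}$ is an automorphism of the skew field they generate.
Mutation at $1$ or $2$ replaces $X^{\beta_1},X^{\beta_2}$ by rational
expressions in these two elements alone. By induction, the cluster variables
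obtained by mutating alternately at $1$ and $2$ are of the form $M_m\xi_m$,
with $M_m$ a coefficient monomial.

Define the Chebyshev polynomials by $U_{-1}=0$, $U_0=1$ and
$U_{d+1}=U_d\zeta-U_{d-1}$, where
\[
\zeta=\xi^{(1,-1)}+\xi^{(-1,-1)}+\xi^{(-1,1)}.
\]
Call a coefficient monomial $M$ {\em $d$-admissible} if $M\xi^{(d,-d)}$ has its
exponent in $\Z^I$. This depends only on the parity of $d$, since $\xi_1^2$ and
$\xi_2^2$ have integral exponents. The next statement is a version with
arbitrary coefficients of the results of \cite{La,BZ2}.

\begin{lemma}\label{cheb}
Let $d\ge0$. If $M=X^h$ is $d$-admissible and all the $h_j\ (j\ne1,2)$ are
large enough, then $MU_d\in\Bs$.
\end{lemma}
\begin{proof}
From (\ref{mult}) we get
\[
\xi_m\zeta=v^{-1/2}\xi_{m-1}+v^{1/2}\xi_{m+1}
\]
for $m=1$ and $m=2$. Comparing the two formulas shows that $\zeta$ is fixed by
the shift, so the formula holds for all $m$. We deduce
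\[
v^{d/2}\xi_0\xi_{d+2}=U_d+v^{(d+2)/2}\xi_1\xi_{d+1}.
\]
Indeed this is true for $d=-1$ and $d=0$, and all three terms satisfy the
Chebyshev recurrence. Iterating with the help of the shift, we obtain
\begin{equation}\label{iter}
v^{d/2}\xi_0\xi_{d+2}=\sum_{0\le j\le d/2}v^{2j}U_{d-2j}+v^{d+1}\eta,
\end{equation}
where $\eta$ is $\xi_m^2$ or $v^{-1/2}\xi_m\xi_{m+1}$ for some $m$.

Multiply (\ref{iter}) by $M$. Every $\xi^{(i,j)}$ occurring in (\ref{iter}) has
$i\equiv j\equiv d\pmod 2$, so all exponents become integral. For large $h$,
the left-hand side is a product of two cluster monomials up to a power of
$q^{1/2}$, and $M\eta$ is a cluster monomial. By induction on $d$, the elements
$MU_{d-2j}\ (j\ge1)$ belong to $\Bs$. Now apply Lemma~\ref{crit} to $a=MU_d$.
\end{proof}

\subsection{}
We say that $b\in\Bs$ is {\em supported on} a pair $\{1,2\}$ of mutable
vertices of a seed if $e_j=0$ for all $j\ne1,2$ in every term of its expansion
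(P3).

\begin{proposition}\label{face}
Suppose that $b$ is supported on two vertices joined by at most two arrows.
Then either $f_b=1/(1-bt)$, or there are two arrows and
\begin{equation}\label{series}
f_b(t)=\frac{1+MU_{d-2}\,t}{1-M(U_d-U_{d-2})\,t+M^2t^2}
\end{equation}
for some $d\ge1$ and some coefficient monomial $M$. If $b^2=b^{[2]}+z$ at $q=1$
with $z\in\Bs$, then {\rm (\ref{quad})} holds.
\end{proposition}
\begin{proof}
Let $c\in\Bs$ be supported on $\{1,2\}$, and let $h\in\N^I$ with $h_1=h_2=0$.
By (\ref{compat}), $X^hc$ is bar-invariant up to a power of $q^{1/2}$. By
Lemma~\ref{crit} it is, up to this power, the vector of $\Bs$ of degree
$h+\deg c$. This applies to every $c=b^{[k]}$, because Lemma~\ref{dom} for the
product $b^k$ shows that $b^{[k]}$ is supported on $\{1,2\}$.

Let $g=\deg b$. In rank $2$ with at most one arrow, every pair $(g_1,g_2)$ is
the degree of a cluster monomial. With two arrows, the degrees of the $\xi_m$
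are
\[
\ldots,\ (3,-2),\ (2,-1),\ (1,0),\ (0,1),\ (-1,0),\ (0,-1),\ (1,-2),\ \ldots
\]
and the only exceptions are the pairs $(d,-d)$ with $d\ge1$.

We now set $q=1$. If $(g_1,g_2)$ is not exceptional, then for large $h$ the
vector $X^hb$ has the degree of a cluster monomial, and so is one. Comparing
degrees gives $X^{kh}b^{[k]}=(X^hb)^k$, that is, $b^{[k]}=b^k$.

If $(g_1,g_2)=(d,-d)$ is exceptional, write $X^g=M\xi^{(d,-d)}$. Comparing
degrees with Lemma~\ref{cheb}, for $h$ large in terms of $k$, gives
$b^{[k]}=M^kU_{kd}$. Formula (\ref{series}) follows from
$U_m=(\rho^{m+1}-\rho^{-m-1})/(\rho-\rho^{-1})$, where $\zeta=\rho+\rho^{-1}$.

Finally, suppose that $z=b^2-b^{[2]}\in\Bs$. Then we are in the exceptional
case, and
\[
z=M^2(U_{2d-2}+U_{2d-4}+\cdots+U_0)
\]
is supported on $\{1,2\}$. If $d>1$, the preceding argument applied to $z$
gives $z=M^2U_{2d-2}$, a contradiction. So $d=1$, $b=M\zeta$ and $z=M^2$, and
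(\ref{series}) becomes (\ref{quad}).
\end{proof}

\subsection{}
In finite cluster type the cluster monomials span the algebra. By (P1) they
exhaust $\Bs$, so $f_b=1/(1-bt)$ for every $b$. In the tubular cases no quiver
of the mutation class has more than two arrows between two vertices
\cite{FST}. Theorem~\ref{T2} is thus a consequence of Proposition~\ref{face}
and the following statement.

\begin{proposition}\label{tub}
In the four tubular cases, every $b\in\Bs$ is supported on two vertices of
some seed.
\end{proposition}

We first recall the relevant categories \cite{LM,BKL,BG}. Let $\CC$ be the
cluster category of the weighted projective line with weights
$(p_1,p_2,p_3)=(3,3,3)$, $(4,4,2)$ or $(6,3,2)$. Its objects are the coherent
sheaves, and
\[
\Ext^1_\CC(E,F)=\Ext^1(E,F)\oplus\Ext^1(F,E)^* .
\]
The indecomposable objects lie in families of tubes indexed by the slopes in
$\Q\cup\{\infty\}$. Autoequivalences permute these families transitively, and
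the family of slope $\infty$ consists of the torsion sheaves. Each family has
three exceptional tubes, of ranks $p_i$. Its other tubes are homogeneous and
contain no rigid object. Distinct tubes of one family are $\Ext^1$-orthogonal.

The cluster-tilting objects are the tilting sheaves. They have
$2+\sum(p_i-1)$ indecomposable summands, and every basic rigid object can be
completed to one. Any two are related by mutations, and their quivers form the
mutation class $E_6^{(1,1)}$, $E_7^{(1,1)}$ or $E_8^{(1,1)}$. After matching
one tilting sheaf with a seed, we can therefore attach to every tilting sheaf
$T=\bigoplus T_j$ a seed whose mutable vertices are the $T_j$.

Let $F$ be a very general object of $\CC$ whose index is the mutable part of
$\deg b$. Here the index is normalized to be the degree of the cluster
character. We use two known results.
\begin{itemize}
\item[(C1)] $F$ is a direct sum of pairwise $\Ext^1_\CC$-orthogonal
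indecomposable objects, each very general for its own index. Such an object is
rigid if and only if its orbit in the space of presentations is dense
\cite{DF,Pl}.
\item[(C2)] In the seed attached to any $T$, the exponents in the expansion
(P3) of $b$ satisfy $e_j\le\dim\Ext^1_\CC(T_j,F)$.
\end{itemize}
For (C2), the degree of the cluster character of $F$ obeys the tropical
mutation rule \cite{Pl}, as does that of $b$. By \cite[\S3.4, \S5]{Q2}, an
element of the form (P3) in all seeds, whose degrees obey this rule, has a
unique maximal exponent $e$, which depends only on the mutable part of the
degree. For the cluster character of $F$, this exponent is the dimension vector
of $\Ext^1_\CC(T,F)$.

\medskip\noindent{\it Proof of Proposition~\ref{tub}.}
If $F$ is rigid, choose $T$ containing its summands. By (C2), $b$ is a monomial
in the corresponding seed, and we are done.

Suppose that $F$ is not rigid. Only countably many indecomposable objects lie
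outside the homogeneous tubes. By (C1), the non-rigid indecomposable summands
of $F$ therefore lie in homogeneous tubes, and there is at least one, say $H$.
After applying an autoequivalence we may assume that $H$ is a torsion sheaf.
Every nonzero vector bundle $E$ satisfies
$\Ext^1(H,E)\cong{\rm Hom}(E,H)^*\ne0$. So $F$ is a torsion sheaf by (C1).

Write $F=F'\oplus F''$, where $F'$ lies in homogeneous tubes and $F''$ is a
rigid object of the exceptional tubes. A maximal rigid object in a tube of rank
$p_i$ has $p_i-1$ summands \cite{BMV}. Hence the summands of $F''$ can be
completed to a basic rigid object $T''$ of the exceptional tubes with
$\sum(p_i-1)$ summands, and $\Ext^1_\CC(T'',F)=0$. Complete $T''$ to a tilting
sheaf $T=T_1\oplus T_2\oplus T''$. By (C2), $b$ is supported on $\{1,2\}$.
\hfill$\Box$

\section{Consequences for affine Hecke algebras and quantum affine algebras}
\label{S4}

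\subsection{}
Consider the affine Hecke algebras of the groups $GL_m$, with a parameter of
infinite order. Let ${\cal R}_n$ be the complexified Grothendieck ring, under
induction, spanned by the simple modules $L(\m)$ whose multisegment $\m$ is
supported on $\{1,\ldots,n\}$. As recalled in \cite[\S4]{Le}, it is isomorphic
to $\C[N(w_0)]$ in type $A_n$, and $[L(\m)]$ corresponds to ${\bf b}(\m)$.
Theorem~\ref{T2} gives:

\begin{corollary}
For $n\le5$, every sequence $([L(k\m)])_{k\ge0}$ satisfies a linear recurrence
of order at most $2$ over the fraction field of ${\cal R}_n$. For $n\ge6$ there
is a multisegment $\m$ for which it satisfies no linear recurrence over this
field.
\end{corollary}

\subsection{}
Let $V({\bf P})$ be the simple finite-dimensional
$U_q(\widehat{\mathfrak{sl}}_p)$-module with Drinfeld polynomials ${\bf P}$.
The complexified Grothendieck ring of the Hernandez--Leclerc category
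$\CC_\ell$ is obtained from the coordinate ring of $\Gr(p,p+\ell+1)$ by setting
certain frozen variables equal to $1$. Dual canonical basis vectors go to
classes of simple modules. If $b$ goes to $[V({\bf P})]$, then $b^{[k]}$ goes
to $[V({\bf P}^k)]$ \cite{HL,CDFL}.

The monomials $s_1,s_2$ of (\ref{Pk}) have exponents $(r,0)$ and $(0,r)$ at the
mutable vertices $1,2$, so they remain algebraically independent after this
specialization. For $p\ge3$ and $\ell$ large, \ref{types} and the proof of
Proposition~\ref{nonrat} therefore give:

\begin{corollary}
For every $p\ge3$ there is a simple $U_q(\widehat{\mathfrak{sl}}_p)$-module
$V({\bf P})$ such that the classes $[V({\bf P}^k)]\ (k\ge0)$ satisfy no linear
recurrence over the fraction field of the Grothendieck ring.
\end{corollary}

\end{document}
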